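\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Baire}{\mathbb{B}}
\newcommand{\Sierp}{\mathbb{S}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\Cond}{\mathrm{Cond}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\id}{\mathrm{id}}
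\newcommand{\Set}{\mathbf{Set}}
\newcommand{\AU}[1]{\mathbf{AU}\langle #1\rangle}

\title{Geometric constructions of locales\\ are presented by AU-contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\T$ be a context for arithmetic universes. Suppose that for every model $M$ of $\T$, in every elementary topos $\CS$ with nno, we are given a locale in $\CS$, and that these locales are stable under pullback along geometric morphisms. Then there is a single context extension $\T_1\to\T$ whose classifiers $\CS[\T_1/M]$ are their toposes of sheaves. No definability is assumed. In particular, a pullback-stable family of subtoposes is cut out by one arithmetic sequent, and a locale in $\Set$ has a base-independent version iff it has a recursively enumerable presentation.

The main tool is a Boolean tripos of countably determined sets, which gives a new point of a modified realizability topos.
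\end{abstract}

\section{Introduction}

Many constructions of point-free topology, such as the real line, the spectrum of a distributive lattice and the powerlocales, make sense in any elementary topos and commute with pullback along geometric morphisms. This property is called \emph{geometricity}, and it is what allows them to be applied to a bundle one fibre at a time. The standard way to establish it~\cite{V-pp} is to carry out the construction on presentations, using only finite limits, finite colimits and free algebras. These are the operations of an arithmetic universe (AU).

Vickers has proposed~\cite{V-td,V-sk} that finite presentations of AUs, called \emph{contexts}, should serve as a base-independent notion of space. An extension of contexts $\T_1\to\T$ gives a classifier $\CS[\T_1/M]\to\CS$ for each model $M$ of $\T$ in each elementary topos $\CS$, and these classifiers are stable under pullback~\cite{V-cl}. Hazratpour and Vickers~\cite{HV} use this to derive (op)fibrations of toposes from (op)fibrations of contexts, and they close by asking how much of the 2-category of toposes can be presented by contexts.

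Those results pass from contexts to toposes. They leave open whether contexts capture base-independence or only supply some examples of it. We settle this for localic bundles over an arbitrary context. Our main result (Theorem~\ref{thm:main}) says that
\begin{center}
every pullback-stable family of locales, indexed by the models of $\T$\\
in all elementary toposes, is the family of classifiers\\
of a single context extension $\T_1\to\T$.
\end{center}
The family is not assumed to have presentations, nor to be definable in higher-order logic, nor to be compatible with logical functors. All of these turn out to be consequences of stability. The use of arbitrary elementary toposes is essential: if only Grothendieck toposes were allowed, every locale in $\Set$ would give a stable family. Since $\T$ may have primitive sorts, the theorem also covers generalized spaces whose sorts are specified. It does not treat non-localic bundles given without any sorts; see \S\ref{sec:concl}.

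The hardest case is that of subtoposes (Theorem~\ref{thm:subspace}). It says that any condition which can be imposed by passing to a subtopos, stably under pullback, is equivalent to a single arithmetic sequent. One may regard it as a topos-theoretic analogue of the Chang--\L o\'s--Suszko theorem on $\forall\exists$ sentences. The usual source of effectivity in topos theory is Artin gluing, but gluing alone gives no information here, because a subtopos of a glued topos is an arbitrary pair of subtoposes of the two pieces. We need instead a topos in which one model of arithmetic is a \emph{limit} of points that behave like another.

The closest earlier work is the sufficiency of geometric presentations in~\cite{V-pp,V-cl}, and the study of higher-order formulas preserved by inverse image functors by Blass~\cite{Bl} and Henry~\cite{SH}. Preservation alone is weaker than our hypothesis: well-foundedness is preserved, but it is not imposed by a stable subtopos. We know of no earlier converse of the kind proved here. Several ingredients are borrowed. Gluing along a syntactic functor goes back to Freyd, and its combination with finite fragments of higher-order logic to Makkai (see~\cite{FLS}). The description of modified realizability as a closed subtopos over a glued topos is taken from~\cite{BvO}. Our Boolean tripos is modelled on Henson's countably determined sets~\cite{He}; for a different tripos arising from nonstandard analysis see~\cite{vdB}. The final descent step is a Vaught transform~\cite{Va}.

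Throughout, \emph{topos} means elementary topos with natural numbers object (nno) $N$, belonging to a fixed universe, and \emph{lex} means preserving finite limits.

\section{Overview}

In \S\ref{sec:background} we list the facts we use about toposes, contexts and locales.

In \S\ref{sec:locales} we define \emph{geometric locales}, our name for the stable families. Gluing shows that their frames are acted on by arbitrary lex functors, and a reduced power argument then shows that the action of a logical functor is invertible. So a geometric locale is automatically definable in higher-order logic.

In \S\ref{sec:basis} we apply this action to an initial lex functor, and obtain a basis of opens that is indexed by an arithmetic object and stable under base change. This supplies the generators of a presentation.

The relations come from \S\ref{sec:triposes}, which is the heart of the paper. Suppose a Boolean topos $\CS$ contains a $\Sigma_1$-sound copy of another one, $\CE$. We build a two-valued topos whose double negation subtopos is $\CS$, and which has a point satisfying the same higher-order sentences as $\CE$. A stable subtopos that contains this point must be dense, so it contains $\CS$.

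In \S\ref{sec:main} we deduce that membership of a stable subtopos is equivalent to a reflection principle, which is an arithmetic sequent. The main theorem follows.

\section{Background: toposes, contexts and locales}\label{sec:background}

We use the following standard facts about toposes. The general reference is~\cite{El}.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T:germ}
Products, filter quotients, and filtered colimits along logical functors of toposes are toposes. We write $\CS^\infty$ for the quotient of $\CS^{\mathbb N}$ by the cofinite filter. Its objects are sequences, which need only be given for large $n$, and its morphisms are germs. A sentence about finitely many germs holds in $\CS^\infty$ iff it holds termwise for all large $n$. The diagonal $\delta\colon\CS\to\CS^\infty$ is logical. A logical or inverse image functor $F$ induces, termwise, a functor $F^\infty$ of the same kind, and $F^\infty\delta=\delta F$.

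\item\label{T:isocomma}
The isocomma category of two logical functors is a topos, with structure computed componentwise (see~\cite[\S1]{FLS}).

\item\label{T:glue}
If $\Lambda\colon\CE\to\CS$ is lex, the category $\Gl(\Lambda)$ of morphisms $A_c\to\Lambda A_o$ is a topos. The projections $c\colon\Gl(\Lambda)\to\CS$ and $o\colon\Gl(\Lambda)\to\CE$ are jointly conservative. They are the inverse images of a closed inclusion and its open complement.

\item\label{T:bool}
Every topos is the codomain of a geometric surjection from a Boolean topos. The double negation subtopos is the smallest dense subtopos, and the only dense Boolean one.

\item\label{T:force}
For each morphism $g$ of $\CS$ there is a subtopos of $\CS$ through which a geometric morphism $f$ factors iff $f^*g$ is invertible.
\end{enumerate}

An AU is a pretopos with parametrized list objects. Every topos is an AU, and both inverse image functors and logical functors preserve the AU structure. A \emph{context} $\T$~\cite{V-sk} is a finite sketch, on a reflexive graph, built by successively adjoining nodes, edges, commutativities, and fresh finite limits, finite colimits and list objects. Our models are the non-strict ones. We call the objects of the presented AU, $\AU{\T}$, \emph{arithmetic objects} over $\T$. Such an object $A$ has a value $A(M)$ at each model $M$, and there are canonical isomorphisms $A(FM)\cong FA(M)$ for AU-functors $F$. Finitely many objects and morphisms of $\AU{\T}$ can always be named by passing to an equivalence extension of $\T$, which does not change $\AU\T$. An \emph{arithmetic sequent} is a monomorphism of $\AU\T$, and it \emph{holds} at $M$ if its value there is invertible.

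The axioms of a context can be expressed in higher-order logic, so there is a \emph{free topos} $\CF\langle\T\rangle$ on a model $G$ of $\T$~\cite[Part II]{LS}. It is countable, and its subterminal objects are given by sentences. For every model $M$ in a topos $\CS$ there is a logical functor $L\colon\CF\langle\T\rangle\to\CS$ with an isomorphism $M\cong LG$, and these data are unique up to isomorphism.

Finally, let $F\colon\CS\to\CS'$ be an inverse image functor and $O$ the frame of a locale in $\CS$. The pullback locale has a frame $F^\sharp O$, equipped with a map $FO\to F^\sharp O$ whose transpose is a frame homomorphism~\cite{JT,El}. Call $b\colon B\to O$ a \emph{basis} if every element of $O$ is a join of elements of its image.

\begin{enumerate}[label=(L\arabic*)]
\item\label{L:join}
Suppose $a\colon A\to O$, $b\colon B\to O$ and $\rho\subseteq A\times B$ satisfy $a(x)=\bigvee\{b(y)\mid x\mathrel\rho y\}$. Then the same equation holds for the induced maps $FA\to F^\sharp O$ and $FB\to F^\sharp O$ and the relation $F\rho$.
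\item\label{L:basis}
If $B\to O$ is a basis, so is $FB\to F^\sharp O$.
\item\label{L:open}
If $F$ is restriction to an open subtopos, then $FO\to F^\sharp O$ is an isomorphism of posets.
\item\label{L:sierp}
Sublocales pull back to sublocales. The locale $\Sierp^I$, whose frame is free on $I$ and whose points are the subsets of $I$, pulls back to $\Sierp^{FI}$.
\end{enumerate}

\section{Geometric locales and left exact functors}\label{sec:locales}

Fix a context $\T$.

\begin{defn}
A \textbf{point} of $\T$ is a pair $(\CS,M)$, where $M$ is a model of $\T$ in a topos $\CS$. A \textbf{transition} $\Lambda\colon(\CE,M_0)\to(\CS,M)$ is a lex functor $\Lambda\colon\CE\to\CS$ together with a morphism $\lambda\colon M\to\Lambda M_0$ of diagrams on the underlying graph of $\T$. Transitions compose in the evident way. A \textbf{2-cell} $\Lambda\to\Lambda'$ is a natural transformation that carries $\lambda$ to $\lambda'$.

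If $\lambda$ is invertible, we call the transition a \textbf{base change} when $\Lambda$ is an inverse image functor, and \textbf{logical} when $\Lambda$ is logical.
\end{defn}

\begin{defn}\label{def:geomloc}
A \textbf{geometric locale} $X$ over $\T$ assigns
\begin{itemize}
\item to each point $(\CS,M)$, a locale $X(M)$ in $\CS$, with frame $O(M)$;
\item to each base change $F\colon(\CS,M)\to(\CS',M')$, a map $O[F]\colon FO(M)\to O(M')$ that exhibits $O(M')$ as $F^\sharp O(M)$;
\end{itemize}
in such a way that $O[F'F]=O[F']\circ F'O[F]$. An isomorphism of geometric locales is a family of frame isomorphisms commuting with the maps $O[F]$.
\end{defn}

\begin{ex}\label{ex:pres}
An \textbf{arithmetic presentation} over $\T$ consists of morphisms
\[
\pi\colon D\to Q,\qquad l\colon Q\to\List(I),\qquad r\colon D\to\List(I)
\]
in $\AU\T$. At each point it presents the propositional geometric theory with symbols $I$ and axioms
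\[
\bigwedge l(q)\ \vdash\bigvee_{\pi(d)=q}\ \bigwedge r(d)\qquad(q\in Q).
\]
This is a GRD-system in the sense of~\cite{V-pp}, and by \S5 of that paper the presented locales form a geometric locale. There is a corresponding extension $\T_1\to\T$: name the data, adjoin a subobject $U$ of $I$, and adjoin an inverse to the inclusion
\[
\{q\mid l(q)\subseteq U\wedge\exists d\,(\pi(d)=q\wedge r(d)\subseteq U)\}\ \subseteq\ \{q\mid l(q)\subseteq U\}.
\]
The classifier $\CS[\T_1/M]$ is the topos of sheaves on the presented locale~\cite{V-cl}.
\end{ex}

\begin{defn}
A \textbf{geometric subspace} of $\T$ is a geometric locale $Y$ such that each $Y(M)$ is a sublocale of $1$, in other words a subtopos of $\CS$. A point $(\CS,M)$ \textbf{lies in} $Y$ if $Y(M)$ is the whole of $\CS$.
\end{defn}

Stability of a family of subtoposes says exactly that $f\colon\CS'\to\CS$ factors through $Y(M)$ iff $(\CS',f^*M)$ lies in $Y$. So $Y$ is determined by the points that lie in it, and by~\ref{T:force} every arithmetic sequent defines a geometric subspace. A point is \emph{Boolean} if its topos is.

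\begin{lem}\label{lem:boolean}
A geometric subspace is determined by the Boolean points that lie in it.
\end{lem}
\begin{proof}
Given $(\CS,M)$, take a surjection $f\colon\CS'\to\CS$ with $\CS'$ Boolean. A surjection factors through no proper subtopos, so $(\CS,M)$ lies in $Y$ iff $(\CS',f^*M)$ does.
\end{proof}

For the rest of this section and the next, fix a geometric locale $X$.

\begin{cons}
Let $\Lambda\colon(\CE,M_0)\to(\CS,M)$ be a transition. By~\ref{T:glue}, $\lambda$ is a model of $\T$ in $\Gl(\Lambda)$, and $c$ and $o$ are base changes. Write $\hat O$ for the frame $O(\lambda)$. By~\ref{L:open} we may identify its $o$-component with $O(M_0)$. We then have maps
\[
\gamma\colon\hat O_c\to\Lambda O(M_0),\qquad q=O[c]\colon\hat O_c\to O(M).
\]
As $\Lambda$ is lex, $\Lambda O(M_0)$ is a poset. Define $\mu_\Lambda\colon\Lambda O(M_0)\to O(M)$ by
\[
\mu_\Lambda(v)=\bigvee\{q(a)\mid a\in\hat O_c,\ \gamma(a)\le v\}.
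\]
\end{cons}

The same map can be computed from any basis $b\colon B\to\hat O$ in $\Gl(\Lambda)$:
\begin{equation}\label{eq:mubasis}
\mu_\Lambda(v)=\bigvee\{qb(x)\mid x\in B_c,\ \gamma b(x)\le v\}.
\end{equation}
Indeed, \ref{L:join} for $c$ gives $q(a)=\bigvee\{qb(x)\mid b(x)\le a\}$, and $b(x)\le a$ implies $\gamma b(x)\le\gamma(a)$.

\begin{lem}\label{lem:mu}
\begin{enumerate}[label=(\roman*)]
\item $\mu_{\id}=\id$.
\item If $F$ is a base change, then $\mu_{F\Lambda}=O[F]\circ F\mu_\Lambda$. In particular $\mu_F=O[F]$.
\item If $\theta\colon\Lambda\to\Lambda'$ is a 2-cell, then $\mu_{\Lambda'}(w)=\bigvee\{\mu_\Lambda(v)\mid\theta(v)\le w\}$. In particular $\mu_{\Lambda'}\theta=\mu_\Lambda$ if $\theta$ is invertible.
\end{enumerate}
\end{lem}
\begin{proof}
In each case we pull back a frame along a base change, use it as a basis by~\ref{L:basis}, and apply~\eqref{eq:mubasis}. The composition law for $O[-]$ identifies the maps $qb$ and $\gamma b$.

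(i) The diagonal $\CS\to\Gl(\id)$ is a base change. It gives a basis with $B_c=O(M)$ and $qb=\gamma b=\id$.

(ii) Let $\hat F\colon\Gl(\Lambda)\to\Gl(F\Lambda)$ apply $F$ to the morphism $A_c\to\Lambda A_o$. It is lex. If $F_*$ is right adjoint to $F$, then $\hat F$ has a right adjoint, sending $A_c\to F\Lambda A_o$ to the projection $F_*A_c\times_{F_*F\Lambda A_o}\Lambda A_o\to\Lambda A_o$. So $\hat F$ is a base change, with $c\hat F=Fc$ and $o\hat F=o$. The basis $\hat F\hat O$ gives
\[
\mu_{F\Lambda}(v)=\bigvee\{O[F](Fq(a))\mid a\in F\hat O_c,\ F\gamma(a)\le v\},
\]
and this is $O[F](F\mu_\Lambda(v))$ by~\ref{L:join}.

(iii) Composition with $\theta$ is a lex functor $\Gl(\Lambda)\to\Gl(\Lambda')$ that commutes with $c$ and $o$. Pullback along $\theta$ is right adjoint to it. Hence $\mu_{\Lambda'}(w)=\bigvee\{q(a)\mid\theta\gamma(a)\le w\}$. Now $\theta\gamma(a)\le w$ iff there is $v$ with $\gamma(a)\le v$ and $\theta(v)\le w$, which gives the formula.
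\end{proof}

\begin{prop}\label{prop:logical}
Let $K\colon(\CS,M)\to(\CS',M')$ be a logical transition. Then $\mu_K\colon KO(M)\to O(M')$ is an isomorphism of posets, and $\mu_{K\Lambda}=\mu_K\circ K\mu_\Lambda$ for every transition $\Lambda$ into $(\CS,M)$.
\end{prop}
\begin{proof}
Let $\CW$ be the isocomma of the two logical functors $\CS'^{\mathbb N}\to\CS'^\infty\leftarrow\CS^{\mathbb N}$, the second being induced by $K$. It is a topos by~\ref{T:isocomma}. An object consists of sequences $(A_n)$ in $\CS$ and $(A'_n)$ in $\CS'$, with a germ of isomorphisms $KA_n\cong A'_n$. The constant sequences $M$ and $M'$ form a model $\hat M$ in $\CW$.

A germ puts no condition on any single coordinate. So each evaluation functor $e_n\colon\CW\to\CS$ or $e'_n\colon\CW\to\CS'$ is the projection onto a direct factor, and hence is restriction to an open subtopos. By~\ref{L:open}, the maps $O[e_n]$ and $O[e'_n]$ identify the coordinates of $O(\hat M)$ with $O(M)$ and $O(M')$. The germ belonging to the poset $O(\hat M)$ therefore gives isomorphisms of posets
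\[
h_n\colon KO(M)\cong O(M')\qquad(n\text{ large}).
\]

A transition $\Lambda$ into $(\CS,M)$ lifts to a transition $\hat\Lambda$ into $(\CW,\hat M)$ with $e_n\hat\Lambda=\Lambda$ and $e'_n\hat\Lambda=K\Lambda$, all germs being identities. By Lemma~\ref{lem:mu}(ii), the coordinates of $\mu_{\hat\Lambda}$ are $\mu_\Lambda$ and $\mu_{K\Lambda}$. Since $\mu_{\hat\Lambda}$ is a morphism of $\CW$, we have $\mu_{K\Lambda}=h_n\circ K\mu_\Lambda$ for all large $n$. Taking $\Lambda=\id$ shows that $h_n=\mu_K$ for all large $n$, and both claims follow.
\end{proof}

\begin{cor}\label{cor:sentence}
For each geometric subspace $Y$ of $\T$ there is a higher-order sentence $\psi$ such that a point lies in $Y$ iff it satisfies $\psi$.
\end{cor}
\begin{proof}
Let $\psi$ be the truth value in $\CF\langle\T\rangle$ of the statement that the frame homomorphism $\Omega\to O(G)$ is invertible. If $L$ is the logical transition to $(\CS,M)$, then $LO(G)\cong O(M)$. So $L\psi=1$ iff $\Omega\to O(M)$ is invertible.
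\end{proof}

\section{An arithmetic basis}\label{sec:basis}

\begin{cons}\label{cons:initial}
Let $(\CE_0,G)$ be a point of $\T$ with $\CE_0$ countable. A \emph{fragment} of $\CE_0$ is a finite subgraph containing the diagram $G$, together with a finite list of identities, commutative triangles, terminal objects and pullback squares of $\CE_0$ that lie in it. We require the commutativity of each listed square to be recorded by listed triangles. Choose fragments $D_0\subseteq D_1\subseteq\cdots$ that exhaust all of these data.

Given a point $(\CS,M)$, a \emph{$D_n$-structure under $M$} is a diagram $\Lambda$ of shape $D_n$ in $\CS$ that respects the listed data, together with a morphism of diagrams $M\to\Lambda G$.
\end{cons}

\begin{lem}\label{lem:initial}
There is an initial $D_n$-structure $R_n(M)$ under $M$. For each object $B$ of $D_n$, the objects $R_n(M)(B)$ are the values of an arithmetic object. If $F\colon(\CS,M)\to(\CS',M')$ is a base change or a logical transition, the unique morphism $R_n(M')\to FR_n(M)$ is invertible.
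\end{lem}
\begin{proof}
This is the term model of~\cite{PV}; we recall it to exhibit its form. Terms are words over an alphabet consisting of the elements of the objects $M(Z)$, for $Z$ a node of $\T$, and finitely many symbols. There is a unary symbol for each morphism of $D_n$, a constant $*$ for each listed terminal object, and a binary symbol $\langle-,-\rangle$ for each listed pullback. Call $s$ \emph{defined} if $s\approx s$, where the relations $\approx$, one for each sort $B\in D_n$, are generated by the following rules.
\begin{itemize}
\item Symmetry, transitivity, and congruence for the unary symbols.
\item $x\approx x$ for $x\in M(Z)$, at sort $G(Z)$; and $G(u)\,x\approx M(u)(x)$ for each edge $u$ out of $Z$.
\item The equations of the listed identities and triangles, applied to defined terms.
\item $*\approx*$, and $s\approx *$ for defined $s$ of the same sort.
\item For a listed pullback of $f_1,f_2$ with projections $p_1,p_2$: from $s_1\approx t_1$, $s_2\approx t_2$ and $f_1s_1\approx f_2s_2$, infer $\langle s_1,s_2\rangle\approx\langle t_1,t_2\rangle$ and $p_i\langle s_1,s_2\rangle\approx s_i$. Also $s\approx\langle p_1s,p_2s\rangle$ for defined $s$.
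\end{itemize}
Let $R_n(M)(B)$ be the defined terms of sort $B$ modulo $\approx$. The rules make this a structure under $M$. In any other such structure terms can be partially evaluated, and induction on derivations shows that related terms have values and that the values agree. This gives a morphism out of $R_n(M)$, and induction on terms shows that it is unique.

The judgements $s\approx t$ form an arithmetic object $J$, and the rule instances form an arithmetic subobject of $\List(J)\times J$. A judgement $j$ is derivable iff the list $[j]$ can be reached from the empty list by steps that replace the premisses of a rule, at the front of a list, by its conclusion. Transitive closures and quotients are AU constructions~\cite[\S2]{V-sk}. So the whole construction is arithmetic, and it is preserved by $F$.
\end{proof}

Each finite diagram of $\CE_0$ lies in all large fragments. Hence $B\mapsto(R_n(M)(B))_n$ is a lex functor, and indeed a transition
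\[
R_M\colon(\CE_0,G)\to(\CS^\infty,\delta M).
\]
By initiality, each transition $\Lambda\colon(\CE_0,G)\to(\CS,M)$ yields a 2-cell $R_M\to\delta\Lambda$. For $F$ as in the lemma we have an isomorphism of transitions $R_{M'}\cong F^\infty R_M$.

\begin{prop}\label{prop:basis}
There are an arithmetic object $I$ over $\T$ and bases $\nu_M\colon I(M)\to O(M)$ such that, for every base change $F\colon(\CS,M)\to(\CS',M')$, we have $\nu_{M'}=O[F]\circ F\nu_M$ modulo the isomorphism $I(M')\cong FI(M)$.
\end{prop}
\begin{proof}
Take $\CE_0=\CF\langle\T\rangle$, with $O(G)$ in $D_0$, and put $I_n(M)=R_n(M)(O(G))$. We suppress the isomorphisms of Lemma~\ref{lem:initial}. Since $\delta$ is logical, Proposition~\ref{prop:logical} allows us to define a germ
\[
\nu^\infty_M=\mu_\delta^{-1}\circ\mu_{R_M}\colon(I_n(M))_n\to\delta O(M).
\]
Let $F$ be a base change or a logical transition. By Lemma~\ref{lem:mu} and Proposition~\ref{prop:logical},
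\[
\mu_\delta\nu^\infty_{M'}=\mu_{F^\infty R_M}
=\mu_{F^\infty}\circ F^\infty\mu_\delta\circ F^\infty\nu^\infty_M
=\mu_{\delta F}\circ F^\infty\nu^\infty_M
=\mu_\delta\circ\delta\mu_F\circ F^\infty\nu^\infty_M .
\]
Thus
\begin{equation}\label{eq:germnat}
\nu^\infty_{M'}=\delta\mu_F\circ F^\infty\nu^\infty_M .
\end{equation}

Choose representatives $\nu_n\colon I_n(G)\to O(G)$ of $\nu^\infty_G$, for $n$ large. For any point, put $\nu_{n,M}=\mu_L\circ L\nu_n$, where $L$ is the logical transition from $(\CE_0,G)$. By Lemma~\ref{lem:mu}(iii) this does not depend on the choice of $L$. Say that $\nu_n$ is \emph{natural at} $F$ if $\nu_{n,M'}=\mu_F\circ F\nu_{n,M}$. Proposition~\ref{prop:logical} shows that every $\nu_n$ is natural at every logical transition. Equation~\eqref{eq:germnat} for $L$ shows that the $\nu_{n,M}$ represent $\nu^\infty_M$. The same equation then shows that, for each base change $F$, $\nu_n$ is natural at $F$ for all large $n$.

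The bound on $n$ can be taken independent of $F$. Otherwise, for each $n$ in some infinite set, choose a base change $F_n$ at which $\nu_n$ is not natural. Their product $F=\prod F_n$ is a base change, so $\nu_n$ is natural at $F$ for some $n$ in that set. The product projections $\mathrm{pr}_n$ are logical and satisfy $\mathrm{pr}_nF=F_n\mathrm{pr}_n$. Applying $\mathrm{pr}_n$ to the naturality equation, and using the composition laws for $\mu$, we find that $\nu_n$ is natural at $F_n$. This is a contradiction.

Finally, apply Lemma~\ref{lem:mu}(iii) to the 2-cell $\theta\colon R_G\to\delta$. After composing with $\mu_\delta^{-1}$ it gives
\[
w=\bigvee\{\nu^\infty_G(v)\mid\theta(v)\le w\}\qquad(w\in\delta O(G)).
\]
By~\ref{T:germ}, $\nu_n$ is a basis for all large $n$. Logical functors preserve bases, so each $\nu_{n,M}$ is then a basis. Take $I=I_n$ for one sufficiently large $n$.
\end{proof}

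\section{Two triposes over a glued topos}\label{sec:triposes}

Let $\Baire$ be the context for \emph{Baire space}: it has an nno and one further edge $m\colon N\to N$.

In a Boolean point $(\CS,m)$ of $\Baire$, let $C_e\subseteq2^N$ be the set of those $p$ for which the $e$th Turing machine, with oracles $m$ and $p$, never halts. We code tuples of sequences by interleaving, and assume that a computation of $k$ steps reads only the first $k$ bits of each. The sets $C_e$ are closed under finite intersections, under preimages along total recursive maps, and under projections $2^N\times2^N\to2^N$, by primitive recursive operations on $e$. For projections this is K\"onig's lemma for binary trees, which holds in every Boolean topos. Put
\[
H=\{e\in N\mid\mathbf 0\notin C_e\},
\]
where $\mathbf 0$ is the zero sequence. This is a version of the halting set for $m$.

\begin{defn}\label{def:sound}
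Let $\Gamma\colon(\CE,m)\to(\CS,m)$ be a transition between Boolean points of $\Baire$, with $\CS$ two-valued. An \textbf{index} is a global element $e=(e_c,e_o)$ of the nno $N\to\Gamma N$ of $\Gl(\Gamma)$. We call $\Gamma$ \textbf{sound} if
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:global} every global element of $\Gamma B$ is the image of a global element of $B$, and
\item\label{S:sound} for every index $e$, if $e_o\in H$ in $\CE$ then $e_c\in H$ in $\CS$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:key}
Let $Y$ be a geometric subspace of $\Baire$, and $\Gamma\colon(\CE,m)\to(\CS,m)$ a sound transition. If $(\CE,m)$ lies in $Y$, then so does $(\CS,m)$.
\end{prop}

The proof occupies this section. Write $\CG=\Gl(\Gamma)$. We use the tripos-to-topos construction over $\CG$, and the following result~\cite{HJP},~\cite[Chapter 2]{vO}. An indexed adjunction $f^*\dashv f_*$ between triposes, with $f^*$ preserving finite meets, induces a geometric morphism. Its inverse image acts by applying $f^*$ to equality predicates and functional relations, and it is an inclusion if $f^*f_*\cong\id$.

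We note once that
\begin{equation}\label{eq:global}
\text{a subobject $V$ of $N$ in $\CG$ contains an index whenever $V_c\neq0$.}
\end{equation}
For then $V_c$ has a least element, because $\CS$ is Boolean and two-valued, and by~\ref{S:global} the image of that element in $\Gamma V_o$ comes from $V_o$.

\subsection*{The realizability tripos}

Kleene application relative to $m$ makes $N$ a partial combinatory algebra in $\CG$. In its realizability tripos, a predicate on $A$ is a subobject $\theta$ of $A\times N$. We write its components as families of sets $\theta_c(x)$, for $x\in A_c$, and $\theta_o(y)$, for $y\in A_o$. We have $\theta\vdash\theta'$ if there is an index $e$ such that
\[
n\in\theta(a)\ \Longrightarrow\ e\cdot n\text{ is defined and belongs to }\theta'(a)
\]
holds in $\CG$. This is a geometric sequent, so it holds iff it holds in both $\CS$ and $\CE$. By~\eqref{eq:global}, it makes no difference whether the existence of $e$ is read internally or externally.

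Let $\CR$ be the resulting topos. As usual, its nno is $N$ with equality predicate $[n=n']=\{n\}\cap\{n'\}$. The oracle $m$ is realized, and gives a point $(\CR,m)$ of $\Baire$. The operation $\theta\mapsto\exists n\,(n\in\theta)$ is the inverse image of an inclusion $\CG\to\CR$. Composing with the closed inclusion of $\CS$, we obtain an inclusion $\CS\to\CR$, which pulls $(\CR,m)$ back to $(\CS,m)$.

Let $u$ be the predicate on $1$ with $u_c=\emptyset$ and $u_o=N$, and let $\CC$ be the closed subtopos of $\CR$ complementary to $u$. This is a modified realizability topos in the style of~\cite{BvO}.

\begin{lem}\label{lem:C}
Every non-degenerate subtopos of $\CC$ contains $\CS$.
\end{lem}
\begin{proof}
Let $\theta$ be a predicate on $1$. If $\theta_c\ne0$, then $\theta$ is true by~\eqref{eq:global}. If $\theta_c=0$, then $\theta\vdash u$. So $\CC$ has no subterminal objects other than $0$ and $1$, and every non-degenerate subtopos of $\CC$ is dense.

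The inclusion $\CS\to\CR$ pulls $u$ back to $0$, so $\CS$ is a subtopos of $\CC$. It is non-degenerate, hence dense, and it is Boolean. By~\ref{T:bool} it is the smallest dense subtopos.
\end{proof}

\subsection*{The tripos of countably determined sets}

A \emph{constraint} is a set $C_e$, where $e$ is an index. It has one interpretation in $\CS$, using $e_c$, and another in $\CE$, using $e_o$. Any explicit $\Pi^0_1$ condition, with $m$ and finitely many indices as parameters, is a constraint.

\begin{cons}
For an object $A$ of $\CG$, let $\mathsf P(A)$ be the set of pairs $(\varphi,\alpha)$, where
\[
\varphi\colon A_c\to2^N\ \text{ in }\CS,\qquad\alpha\colon A_o\to P(2^N)\ \text{ in }\CE.
\]
Reindexing is by composition. Put $(\varphi,\alpha)\vdash(\varphi',\alpha')$ if there is a constraint $C\subseteq2^N\times2^N$ such that
\begin{align*}
\CS&\models\forall x\in A_c.\ (\varphi(x),\varphi'(x))\in C,\\
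\CE&\models\forall y\in A_o.\ \forall(p,p')\in C.\ \bigl(p\in\alpha(y)\Rightarrow p'\in\alpha'(y)\bigr).
\end{align*}
\end{cons}

To picture this, let $x$ range over a saturated nonstandard extension of $A_c$, and read $(\varphi,\alpha)$ as saying that the standard part of $\varphi(x)$ belongs to $\alpha(y)$. Sets defined in this way are Henson's countably determined sets~\cite{He}. The picture is not used in the proofs.

\begin{lem}\label{lem:tripos}
$\mathsf P$ is a Boolean tripos over $\CG$.
\end{lem}
\begin{proof}
Entailment is reflexive, by the diagonal constraint. It is transitive because the relational composite of two constraints is a constraint.

For any $\varphi'$, the predicate $(\varphi,\alpha)$ is equivalent to $(\langle\varphi,\varphi'\rangle,\alpha\times2^N)$, by the constraint saying that one sequence is the first component of the other. So finitely many predicates can always be given a common first component $\varphi$. For fixed $\varphi$, we have $(\varphi,\alpha)\vdash(\varphi,\alpha')$ iff there is a constraint $C\subseteq 2^N$ that contains the image of $\varphi$ in $\CS$ and satisfies $\forall y.\ C\cap\alpha(y)\subseteq\alpha'(y)$ in $\CE$. These constraints are closed under finite intersections. So the predicates with first component $\varphi$ are ordered as the quotient of a Boolean algebra by a filter. Passing from $\varphi$ to $\langle\varphi,\varphi'\rangle$ preserves the Boolean operations on $\alpha$. Hence $\mathsf P(A)$ is a Boolean prealgebra, with connectives computed in $\CE$ over a common $\varphi$, and reindexing preserves them.

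For quantifiers, regard $t\in2^N$ as a set of finite binary words, and let $[t]$ be the set of sequences all of whose initial segments lie in $t$. Given $w\colon A\to Z$ in $\CG$, define $\exists_w(\varphi,\alpha)=(\varphi^\exists,\alpha^\exists)$ by
\begin{align*}
\varphi^\exists(z)&=\{\varphi(x){\restriction}k\mid w_c(x)=z,\ k\in N\}&&(z\in Z_c),\\
\alpha^\exists(z)&=\{t\mid\exists y\,\exists p\,(w_o(y)=z\wedge p\in[t]\cap\alpha(y))\}&&(z\in Z_o).
\end{align*}
The constraint $p\in[t]$ shows that $(\varphi,\alpha)\vdash w^*\exists_w(\varphi,\alpha)$. Conversely, suppose that $C_e$ witnesses $(\varphi,\alpha)\vdash w^*(\varphi',\alpha')$. Consider the following constraint on $(t,p')$: for no word $\sigma\in t$ does machine $e$ halt within $|\sigma|$ steps on the pair $(\sigma,p')$. In $\CS$ it is satisfied by each $(\varphi^\exists(z),\varphi'(z))$. In $\CE$ it implies $(p,p')\in C_e$ for all $p\in[t]$. So it witnesses $\exists_w(\varphi,\alpha)\vdash(\varphi',\alpha')$.

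Thus $\exists_w$ is left adjoint to $w^*$, and $\neg\exists_w\neg$ is right adjoint. The formulas depend only on the fibres of $w_c$ and $w_o$, and pullbacks in $\CG$ are computed componentwise. So the Beck--Chevalley condition holds.

Finally, let $\Sigma$ be the object of $\CG$ given by the projection $2^N\times\Gamma P(2^N)\to\Gamma P(2^N)$. Morphisms $A\to\Sigma$ correspond exactly to pairs $(\varphi,\alpha)$, naturally in $A$. So the identity on $\Sigma$ gives a generic predicate.
\end{proof}

Let $\CB$ be the topos built from $\mathsf P$.

\begin{lem}\label{lem:B}
$\CB$ is non-degenerate. It has an nno and a map $m\colon N\to N$ such that $(\CB,m)$ satisfies every higher-order sentence true in $(\CE,m)$.
\end{lem}
\begin{proof}
If $\top\vdash\bot$ on $1$, then there is an index $e$ with $\mathbf0\in C_e$ in $\CS$ and $C_e=\emptyset$ in $\CE$. This contradicts~\ref{S:sound}.

Let $T$ be a type built from $1$ and $N$ by products and power sets. Its interpretation $T_\CE$ has a distinguished element, made from $0$, pairs and empty sets. This element defines an object $\tilde T=(1\to\Gamma T_\CE)$ of $\CG$, and $T\mapsto\tilde T$ preserves products. Each subobject $V$ of $T_\CE$ gives a \emph{pure} predicate on $\tilde T$, with $\varphi=\mathbf0$ and $\alpha(y)=\{p\mid y\in V\}$. Let $T_\CB$ be the object of $\CB$ given by $\tilde T$ with the pure equality predicate.

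If $(\varphi,\alpha)$ is a predicate on $Z\times\tilde T$, then $\varphi$ is just a map on $Z_c$. It is immediate from the definition of entailment that existential quantification over $\tilde T$ sends it to $(\varphi,\bigcup_{y\in T_\CE}\alpha(-,y))$. So quantifiers over $\tilde T$, like the connectives, leave $\varphi$ fixed and are computed in $\CE$. A pure predicate is unchanged, up to equivalence, if $\mathbf0$ is replaced by any other $\varphi$.

We claim that $(PT)_\CB$, with pure membership, is a power object of $T_\CB$. Extensionality holds because it does in $\CE$. For comprehension, let $\Phi=(\varphi,\alpha)$ be any predicate on $Z\times\tilde T$. By the preceding paragraph, the formula
\[
\exists W\in\widetilde{PT}.\ \forall y\in\tilde T.\ (y\in W\Leftrightarrow\Phi(z,y))
\]
is interpreted by $(\varphi,\beta)$, where $\beta(z)$ is the set of $p$ for which $\{y\mid p\in\alpha(z,y)\}$ exists in $\CE$. This is all of $2^N$, so the formula is true. Every subobject in $\CB$ is given by a predicate, so the claim follows.

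Interpret $0$, successor and $m$ by their pure graphs. By induction on formulas, every higher-order formula is interpreted in $\CB$ by the pure predicate of its interpretation in $\CE$. In particular $N_\CB$ satisfies the Peano axioms, including second-order induction, and so is an nno.
\end{proof}

\begin{lem}\label{lem:f}
There is a geometric morphism $f\colon\CB\to\CR$ that factors through $\CC$ and pulls $(\CR,m)$ back to $(\CB,m)$.
\end{lem}
\begin{proof}
For a realizability predicate $\theta$, let $f^*\theta=(\varphi,\alpha)$, where $\varphi(x)$ is the characteristic function of $\theta_c(x)$ and
\[
\alpha(y)=\{p\mid\exists n\in\theta_o(y).\ p(n)=1\}.
\]
If $e$ realizes $\theta\vdash\theta'$, then $f^*\theta\vdash f^*\theta'$ is witnessed by the constraint
\[
\forall n,k.\ (p(n)=1\wedge e\cdot n=k\ \Rightarrow\ p'(k)=1).
\]
The constraint $\forall n.\ p(n)=1$ shows that $f^*$ preserves $\top$. The constraint $\forall n,k.\ p''\langle n,k\rangle=p(n)p'(k)$ shows that it preserves binary meets.

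In the other direction, define $\theta=f_*(\varphi,\alpha)$ as follows. Put $\theta_o(y)=\{e\mid C_e\subseteq\alpha(y)\}$. Let $\theta_c(x)$ consist of those $e$ such that $\varphi(x)\in C_e$ and the image of $(x,e)$ in $\Gamma(A_o\times N)$ lies in $\Gamma\theta_o$. Both $f^*$ and $f_*$ commute with reindexing. The constraint
\[
\forall e.\ (p(e)=1\Rightarrow p'\in C_e)
\]
witnesses $f^*f_*(\varphi,\alpha)\vdash(\varphi,\alpha)$. Hence $\eta\vdash f_*(\varphi,\alpha)$ implies $f^*\eta\vdash(\varphi,\alpha)$, for any realizability predicate $\eta$.

Conversely, suppose that $C_d$ witnesses $f^*\eta\vdash(\varphi,\alpha)$. There is a primitive recursive function $r$ with
\[
C_{r(d,n)}=\{p'\mid\exists p.\ (p(n)=1\wedge(p,p')\in C_d)\}.
\]
In $\CE$, if $n\in\eta_o(y)$ then $C_{r(d,n)}\subseteq\alpha(y)$, so $r(d,n)\in\theta_o(y)$. In $\CS$, if $n\in\eta_c(x)$ then $\varphi(x)\in C_{r(d,n)}$, as we see by taking for $p$ the characteristic function of $\eta_c(x)$. Moreover the image of $(x,n)$ lies in $\Gamma\eta_o$. Applying $\Gamma$ to what we have just shown in $\CE$, the image of $(x,r(d,n))$ lies in $\Gamma\theta_o$. So $r(d,n)\in\theta_c(x)$, and an index for $r(d,-)$ realizes $\eta\vdash f_*(\varphi,\alpha)$.

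Thus $f^*\dashv f_*$, and we obtain $f$. The constraint $p=\mathbf0$ shows that $f^*u\vdash\bot$, so $f$ factors through $\CC$.

It remains to compare the two points. The nno of $\CR$ pulls back to $N$ with equality $f^*[n=n']$. Consider the predicate on $N\times\tilde N$ given by
\[
h(n,y)=f^*[n=n]\wedge(n_o=y).
\]
Here the second conjunct has $\varphi=\mathbf 0$, and is determined in $\CE$ by the $o$-component $n_o$ of $n$. The $\CE$-part of $f^*[n=n']$ is empty unless $n_o=n'_o$, so $h$ is a functional relation into $N_\CB$. Likewise the $\CE$-part of $f^*$ of the graph of $m$ is empty unless $m(n_o)=n'_o$, and similarly for $0$ and successor. So $h$ commutes with $0$, successor and $m$. A map between nnos that commutes with $0$ and successor is invertible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Corollary~\ref{cor:sentence} and Lemma~\ref{lem:B}, $(\CB,m)$ lies in $Y$. Let $\mathcal Y$ be the subtopos that $Y$ assigns to $(\CR,m)$. By Lemma~\ref{lem:f} and stability, $f$ factors through $\mathcal Y\cap\CC$. As $\CB$ is non-degenerate, so is $\mathcal Y\cap\CC$, and by Lemma~\ref{lem:C} it contains $\CS$. By stability again, $(\CS,m)$ lies in $Y$.
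\end{proof}

\section{Main results}\label{sec:main}

We first treat subspaces of Baire space, then subspaces of an arbitrary context, and finally locales.

\begin{lem}\label{lem:baire}
Let $Y$ be a geometric subspace of $\Baire$. There is a primitive recursive predicate $\vartheta(n,w)$, preserved when the list $w$ is extended, such that a Boolean point $(\CS,m)$ lies in $Y$ iff it satisfies $\forall n\,\exists k.\ \vartheta(n,m{\restriction}k)$.
\end{lem}
\begin{proof}
Let $\psi$ be the sentence of Corollary~\ref{cor:sentence}. Let $\CF_b$ be the slice of $\CF\langle\Baire\rangle$ over the law of excluded middle, and put $\CE_0=\CF_b/\psi$. Then $\CE_0$ is countable, and it has a logical transition to every Boolean point lying in $Y$.

Apply Construction~\ref{cons:initial} to $\CE_0$, with the inclusion $H\to N$ in $D_0$. For a Boolean point $(\CS,m)$, let $\pi_n$ be the following reflection principle.
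\begin{quote}
For all $e\in N$, if the generator $e$ of $R_n(m)(N)$ is in the image of $R_n(m)(H)$, then $e\in H$.
\end{quote}
The terms and derivations of Lemma~\ref{lem:initial} are here finite lists of numbers and symbols, and correctness of a derivation is decidable from $m$. So both hypothesis and conclusion are $\Sigma^0_1$ in $m$. Hence any finite conjunction of the $\pi_n$ can be written in the form stated in the lemma.

If $(\CS,m)$ lies in $Y$, take the logical transition $L$ from $\CE_0$. The morphism $R_n(m)\to L$ sends each generator to itself, and $LH=H$. So $\pi_n$ holds.

It remains to show that some finite conjunction of the $\pi_n$ implies $\psi$ in $\CF_b$. Suppose not. Then some ultrafilter of subterminal objects of $\CF_b$ contains $\neg\psi$ and all the $\pi_n$. Let $\CS_0$ be the quotient by it, and let $\CS$ be a quotient of $\CS_0^\infty$ by a further ultrafilter. Then $\CS$ is Boolean and two-valued. It satisfies $\neg\psi$, so $(\CS,m)$ does not lie in $Y$.

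The transition $R_m$ into $\CS_0^\infty$ gives a transition $R\colon(\CE_0,m)\to(\CS,m)$. Since all $\pi_n$ hold in $\CS_0$,
\begin{equation}\label{eq:refl}
\text{the pullback of $RH$ along $N\to RN$ is contained in $H$.}
\end{equation}
We now adjoin the elements of $R$ to $\CE_0$ as constants. The pairs $(A,a)$, with $A\in\CE_0$ and $a\colon1\to RA$, form a cofiltered category because $R$ is lex. Let $\CE$ be the filtered colimit of the slices $\CE_0/A$ along the pullback functors. The functor $\CE_0\to\CE$ is logical, so $(\CE,m)$ is Boolean and lies in $Y$.

Extend $R$ to a lex functor $\Gamma\colon\CE\to\CS$ by sending an object $B\to A$, at stage $(A,a)$, to the fibre of $RB\to RA$ over $a$. A global element $b$ of that fibre is the image of the diagonal section at stage $(B,b)$. This gives~\ref{S:global}. If $e$ is an index and $e_o\in H$ in $\CE$, then the image of $e_c$ in $\Gamma N=RN$ lies in $\Gamma H=RH$. By~\eqref{eq:refl}, $e_c\in H$. This gives~\ref{S:sound}.

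So $\Gamma$ is sound, and Proposition~\ref{prop:key} shows that $(\CS,m)$ lies in $Y$. This is a contradiction.
\end{proof}

\begin{cons}
Let $M$ be a model of a context $\T$. A \emph{condition} is a finite list $s=(s_0,\dots,s_{k-1})$ each of whose entries is
\begin{itemize}
\item a blank, or
\item an element of $M(Z)$ for some node $Z$, or
\item a triple $(u,i,j)$, where $u\colon Z\to Z'$ is an edge, and $i,j$ are earlier positions with $s_i\in M(Z)$, $s_j\in M(Z')$ and $M(u)(s_i)=s_j$.
\end{itemize}
The conditions form an arithmetic object $\Cond(M)$, ordered by extension $\sqsubseteq$. The \emph{record} $\rec(s)\in\List(N)$ is obtained by replacing each element of $M(Z)$ by the node $Z$, and coding the entries as numbers.
\end{cons}

\begin{thm}\label{thm:subspace}
Every geometric subspace $Y$ of a context $\T$ is defined by a single arithmetic sequent. More precisely, there is a primitive recursive predicate $\vartheta$ such that a point $(\CS,M)$ lies in $Y$ iff it satisfies
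\begin{equation}\label{eq:sequent}
\forall n\in N.\ \forall s\in\Cond(M).\ \exists s'\in\Cond(M).\ \bigl(s\sqsubseteq s'\wedge\vartheta(n,\rec(s'))\bigr).
\end{equation}
\end{thm}
\begin{proof}
Any $m\colon N\to N$ can be read as an infinite record, and determines a structure $M[m]$ as follows. Its value at a node $Z$ is $\{i\mid m(i)=Z\}$, modulo the equivalence relation generated by the recorded triples $(\id_Z,i,j)$. Its value at an edge $u$ is the relation induced by the recorded triples $(u,i,j)$. These are arithmetic constructions over $\Baire$.

To require that these relations be functions, and that they satisfy the commutativities and universals of $\T$, is to invert finitely many morphisms in succession. By~\ref{T:force} there is a largest subtopos on which $M[m]$ is a model, and it is stable under pullback. Inside it, take the subtopos $Y(M[m])$. This defines a geometric subspace $Y'$ of $\Baire$, and a point lies in $Y'$ iff $M[m]$ is a model lying in $Y$. Let $\vartheta$ be given by Lemma~\ref{lem:baire} for $Y'$.

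The formula~\eqref{eq:sequent} is an arithmetic sequent, so it defines a geometric subspace. By Lemma~\ref{lem:boolean} it suffices to compare that subspace with $Y$ at a Boolean point $(\CS,M)$.

Let $g\colon\CS'\to\CS$ be the forcing extension by $\Cond(M)$, that is, the topos of double negation sheaves on that poset. It is Boolean, and $g$ is a surjection because $\CS$ is Boolean and the poset is inhabited. The records of the generic filter form a map $m\colon N\to N$ in $\CS'$. For each element of $M$, the conditions listing it are dense. The same holds for each true triple, and no false triple is ever recorded. Hence $M[m]\cong g^*M$.

It follows that $(\CS,M)$ lies in $Y$ iff $(\CS',g^*M)$ does, iff $(\CS',m)$ lies in $Y'$, iff $\forall n\,\exists k.\ \vartheta(n,m{\restriction}k)$ holds in $\CS'$. The last statement says that for each $n$ the conditions $s'$ with $\vartheta(n,\rec(s'))$ are dense, and this is~\eqref{eq:sequent}.
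\end{proof}

\begin{thm}\label{thm:main}
Every geometric locale $X$ over a context $\T$ is isomorphic to the one given by an arithmetic presentation over $\T$. Consequently there is a context extension $\T_1\to\T$ such that, for every point $(\CS,M)$, the classifier $\CS[\T_1/M]\to\CS$ is the topos of sheaves on $X(M)$, compatibly with all base changes.
\end{thm}
\begin{proof}
Take $I$ and $\nu$ from Proposition~\ref{prop:basis}. After an equivalence extension we may suppose that $I$ is a node of $\T$. Since $\nu_M$ is a basis, it induces a surjection onto $O(M)$ from the free frame on $I(M)$. So $X(M)$ is a sublocale of $\Sierp^{I(M)}$, and these inclusions are compatible with base change.

Let $\T'$ extend $\T$ by a subobject $U$ of $I$. For a point $(\CS,M,U)$ of $\T'$, let $Y(M,U)$ be the pullback of $X(M)$ along $U\colon1\to\Sierp^{I(M)}$. By~\ref{L:sierp} this is a geometric subspace of $\T'$. Let $\vartheta$ be given for it by Theorem~\ref{thm:subspace}.

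The new nodes of $\T'$ are $U$ and the kernel pair that expresses monicity, and in any model both are isomorphic to $U$. Write $\Cond(M,I)$ for the conditions of the model in which $U$ is the whole of $I$. For such a condition $s$, let $|s|\in\List(I)$ list the elements that occur in $s$ at the new nodes. Then
\[
\Cond(M,U)\cong\{s\in\Cond(M,I)\mid |s|\subseteq U\},
\]
compatibly with $\sqsubseteq$ and $\rec$. So~\eqref{eq:sequent} says that $U$ is a model of the propositional axioms
\[
\bigwedge|s|\ \vdash\ \bigvee\Bigl\{\bigwedge|s'|\Bigm| s\sqsubseteq s',\ \vartheta(n,\rec(s'))\Bigr\}
\qquad(n\in N,\ s\in\Cond(M,I)).
\]
These form an arithmetic presentation over $\T$. Let $X'(M)$ be the sublocale of $\Sierp^{I(M)}$ that it presents.

A geometric morphism from $\CS'$ to the topos of sheaves on $\Sierp^{I(M)}$ consists of an inverse image functor $F\colon\CS\to\CS'$ and a subobject $U$ of $I(FM)$. It factors through $X(M)$ iff $(\CS',FM,U)$ lies in $Y$, and this holds iff it factors through $X'(M)$. Hence $X(M)=X'(M)$ as sublocales. The base change maps of both are induced from those of $\Sierp^I$, so $X\cong X'$. The last assertion follows from Example~\ref{ex:pres}.
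\end{proof}

We record some consequences.

\begin{enumerate}[label=(\roman*)]
\item
Take for $\T$ the context of GRD-systems. Then any construction of locales from presented locales that is stable under pullback can be carried out arithmetically on the presentations. So the method of~\cite{V-pp} for proving geometricity is complete. Likewise, every stable family of localic bundles is a family of classifiers, and so is of the kind to which the theorem of~\cite{HV} applies.

\item
Take for $\T$ the empty context. In $\Set$ its arithmetic objects are quotients of recursively enumerable sets by recursively enumerable equivalence relations, and its morphisms are computable. Conversely every recursively enumerable set is the value of an arithmetic object. Hence \emph{a locale in $\Set$ extends to a pullback-stable family over all toposes iff it has a recursively enumerable presentation.} Such locales are spatial~\cite{Hk}, and their spaces are the effective $\Pi^0_2$ subspaces of $\Sierp^{\mathbb N}$, known as the precomputably quasi-Polish spaces~\cite{dBPS}. For example, the rationals with the Euclidean topology have no base-independent version, because they do not form a Baire space. Neither does any locale without a countable basis.

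\item
Over any context there are, up to isomorphism, only countably many geometric locales, since $\AU\T$ is countable.

\item
Suppose we are given, for every topos $\CS$, a bounded $\CS$-topos together with a localic morphism to the classifying topos $\CS[\T]$, all coherently stable under pullback. For instance, $\T$ may consist of finitely many primitive sorts. The fibres over the models of $\T$ form a geometric locale. So these generalized spaces are the classifying toposes $\CS[\T_1]$ of a single context.
\end{enumerate}

\section{Concluding thoughts}\label{sec:concl}

Contexts were introduced as a finitary substitute for geometric theories, on the evidence that the theories met in practice can be written with list objects in place of arbitrary disjunctions. Theorem~\ref{thm:main} explains that evidence. Once a family of locales is required to be stable over all elementary toposes, it has no choice but to be presented in this way. The constraint comes from toposes far from the classical ones: gluing produces the generators, and realizability produces the relations.

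One case remains open. Consequence (iv) assumes that the sorts of a generalized space are given uniformly. We have not shown that a stable family of bounded geometric morphisms always has a stable bound. If it does, then (iv) applies, and contexts present all base-independent generalized spaces. The argument of \S\ref{sec:basis} suggests how to look for such a bound. However, its naturality equations would become coherent isomorphisms, and these would have to be chosen uniformly.

\end{document}
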